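# The Limits of Combining Treewidth and Backdoors for CSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which minor-closed restrictions on an instance and its backdoor make Boolean CSP tractable. For every finite Boolean language that is closed under instantiation and ternary primitive positive definitions with constants, and every minor-closed class of primal graphs with a marked backdoor, the problem is polynomial or NP-hard. The border is treewidth for NP-hard languages, backdoor-treewidth for properly affine languages, and the bidimensionality of the backdoor for Horn, dual Horn and bijunctive languages. The last case is our main technical contribution. It gives a polynomial algorithm for instances of unbounded backdoor-treewidth, does not need the backdoor as input, and extends to submodular costs. Over any finite domain, we show that backdoor-treewidth is the exact border for every tractable closed language that does not have bounded width.

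## 1 Introduction

An instance of the Constraint Satisfaction Problem (CSP) asks for values for a set of variables such that each relation in a given list holds. The problem is NP-complete, and two kinds of restriction are known to make it tractable.

The first kind restricts the *primal graph*, which joins two variables if they occur in a common constraint. Bounded treewidth suffices [14]. For bounded arity, Grohe [20] showed that, up to homomorphic equivalence and under a standard assumption, nothing else does.

The second kind restricts the *language* $\Gamma$, the set of relations that may be used. Schaefer [30] identified the tractable Boolean languages. If constants are available, they are the Horn, dual Horn, bijunctive and affine ones. Bulatov [4] and Zhuk [35] extended the classification to all finite domains.

The two kinds can be combined through a *strong backdoor* [34], a set $X$ of variables such that every assignment to $X$ leaves an instance over $\Gamma$. Ganian, Ramanujan and Szeider [16] defined *backdoor-treewidth* as the least treewidth of the torso of such a set. They proved that CSP is fixed-parameter tractable in this parameter for every finite tractable $\Gamma$, and proposed to study other pairings of a graph invariant with a class of languages. Unlike the results above, theirs is only a sufficient condition. It leaves open which pairings are tractable, and whether backdoor-treewidth is the best one can do.

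The following example shows what is at stake. Place variables on a triangulated $n\times n$ grid, use constraints from $\Gamma$ in the interior, and allow arbitrary constraints between consecutive variables of the first row. The first row is a strong backdoor, but the backdoor-treewidth is in general unbounded. We will see that such instances are NP-hard if $\Gamma$ is the affine language, and solvable in polynomial time if $\Gamma$ is Horn.

### 1.1 Our Results

An *annotated graph* $(G,X)$ is a graph with a set $X$ of *red* vertices. Its minors arise by deleting vertices and edges, unmarking red vertices, and contracting edges, where a contracted vertex is red if one of its parts was. For a class $\mathcal C$ of annotated graphs, $\mathrm{CSP}(\Gamma,\mathcal C)$ is CSP restricted to instances with primal graph $G$ and a given strong backdoor $X$ into $\Gamma$ such that $(G,X)\in\mathcal C$.

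We use three annotations of the $n\times n$ grid. In $\mathbb G^0_n$ no vertex is red, in $\mathbb G^1_n$ the first row is red, and in $\mathbb G^2_n$ all vertices are red. We say that $\Gamma$ has *threshold $i$* if the following holds for every minor-closed class $\mathcal C$: the problem $\mathrm{CSP}(\Gamma,\mathcal C)$ is polynomial if $\mathcal C$ omits some $\mathbb G^i_n$, and NP-hard if $\mathcal C$ contains all $\mathbb G^i_n$.

Planarity is not preserved by primitive positive (pp) definitions, so we ask that small gadgets already belong to the language. A finite language is *closed* if it is closed under instantiating variables and contains every relation of arity at most three that is pp-definable from it with constants. Every finite language has a closed extension with the same idempotent polymorphisms.

**Theorem 1.** *Every closed Boolean language $\Gamma$ has a threshold, given by the following table.*

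| Language | Threshold | Parameter that must be bounded |
|---|---|---|
| Horn, dual Horn or bijunctive | 2 | bidimensionality of $X$ |
| affine, and none of the above | 1 | torso treewidth of $X$ |
| all others | 0 | treewidth of $G$ |

Bounded torso treewidth is the condition used in [16]. The *bidimensionality* of $X$ is the largest $n$ such that $\mathbb G^2_n$ is a minor of $(G,X)$. The first row of the table requires a new algorithm, which needs neither a closed language nor a given backdoor.

**Theorem 2.** *Let $\Gamma$ be a finite Horn, dual Horn or bijunctive language. There are a function $f$ and an algorithm that, given an instance $\mathbf I$ and an integer $b$, runs in time $|\mathbf I|^{f(b)}$ and either solves $\mathbf I$ or correctly reports that $\mathbf I$ has no strong backdoor into $\Gamma$ of bidimensionality at most $b$.*

The algorithm carries over to long clauses and to optimization.

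**Corollary 1.** *For fixed $b$, satisfiability is polynomial for CNF formulas of arbitrary clause length that have a strong backdoor of bidimensionality at most $b$ into Horn, dual Horn or 2CNF formulas.*

**Corollary 2.** *For fixed $b$ and $p$, a sum of Boolean cost functions can be minimized in polynomial time if it has a strong backdoor of bidimensionality at most $b$ into submodular functions of arity at most $p$.*

The other two rows of the table hold over all finite domains. Below, WNU stands for weak near-unanimity.

**Theorem 3.** *Let $\Gamma$ be a closed language over a finite domain with at least two elements.*

1. *If $\Gamma$ has no WNU polymorphism, it has threshold 0.*
2. *If $\Gamma$ has a WNU polymorphism but does not have bounded width, it has threshold 1.*
3. *If $\Gamma$ has bounded width, then $\mathrm{CSP}(\Gamma,\mathcal C)$ is polynomial for minor-closed $\mathcal C$ omitting some $\mathbb G^1_n$, and NP-hard for minor-closed $\mathcal C$ containing all $\mathbb G^2_n$.*

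In the incidence graph, a single constraint can act as a crossing. There the classification is complete for all domains, and the result of [16] cannot be extended to any further minor-closed class unless P = NP.

**Theorem 4.** *Let $\Gamma$ be as in Theorem 3 and contain the relation $x_1=x_3\wedge x_2=x_4$. Replace primal graphs by incidence graphs, and consider instances of arity at most a fixed $r\ge6$. Then $\Gamma$ has threshold 1 if it has a WNU polymorphism, and threshold 0 otherwise.*

The proof of Theorem 2 has four parts.

**(a)** A greedy procedure finds a backdoor of bounded bidimensionality. A known structure theorem then reduces the problem to instances drawn on a surface, with the backdoor confined to a few vortices.

**(b)** The values next to the vortices have a canonical optimal extension to the surface. This extension is monotone and local.

**(c)** There are exponentially many canonical extensions. We prove that the curves separating their true and false regions all come from one list of polynomial size.

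**(d)** Some optimal solution has a tree decomposition in which every bag is covered by boundedly many such curves, monochromatic tree paths and single variables. The bags are large and depend on the solution, but there are only polynomially many candidates for them, which permits dynamic programming.

### 1.2 Related Work

Backdoor-treewidth was carried over to CNF formulas in [17], and Corollary 1 strictly enlarges the tractable classes found there. Backdoors to bounded treewidth [18] and backdoor depth [7, 23] exploit the way assignments change the instance. They are not properties of the annotated graph and lie outside our classification. Planar CSP without backdoors was studied in [9, 15, 21].

Bidimensionality of a vertex set is due to Thilikos and Wiederrecht [32]. We rely on the structure theorems of Marx, Seymour and Wollan [25] and of Protopapas, Thilikos and Wiederrecht [28]; see [19] for polynomial bounds. The authors of [28] suggest that problems which are tractable when the terminals lie on few faces, such as Steiner Tree [11], should stay tractable for bounded bidimensionality. A classification of annotated classes for Terminal Cyclability appears in [3]. For Horn constraints, we know of no earlier polynomial algorithm even with the backdoor on one face of a planar graph.

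Several of our ingredients have precedents. Intervals of true inputs govern the evaluation of monotone planar circuits [6]. Fiorini, Joret, Weltge and Yuditsky [12] solve Independent Set for bounded odd cycle packing number by dynamic programming over curves in a surface with vortices; see also [13] for embedded graphs with few odd faces. Decompositions into root paths come from [8, 10], dynamic programming over a list of candidate bags goes back to [1], and the parity crossover is classical [26].

## 2 Preliminaries

For a vertex set $U$, we write $N(U)$ for the set of vertices outside $U$ that have a neighbor in $U$. Boolean assignments are ordered pointwise, and $\mathbf 0,\mathbf 1$ are the constant assignments.

### 2.1 Constraint Satisfaction

A *constraint* over a domain $D$ consists of a *scope* of $r\geq 0$ distinct variables and a cost function $D^r\to\mathbb Q\cup\{\infty\}$, given as a table. A relation is the function that is $0$ on its tuples and $\infty$ elsewhere. The cost of an assignment is the sum over all constraints, and $\mathrm{opt}(\mathbf I)$ is the minimum cost. To *instantiate* a variable is to substitute a value for it. A set $X$ is a *strong backdoor* into $\Gamma$ if every instantiation of $X$ leaves only functions from $\Gamma$.

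A Boolean relation is *Horn*, *dual Horn* or *bijunctive* if it is a conjunction of clauses with at most one positive literal, at most one negative literal, or at most two literals, respectively. It is *affine* if it is defined by linear equations modulo 2. A rational-valued function $\varphi$ is *submodular* if $\varphi(\alpha\wedge\beta)+\varphi(\alpha\vee\beta)\le\varphi(\alpha)+\varphi(\beta)$ for all $\alpha,\beta$. We also count the constant $\infty$ as submodular.

We call Horn, dual Horn, bijunctive and submodular the four *base classes*. Each is closed under instantiation, under sums, and under minimizing out a variable. Instances over one base class are solvable in polynomial time [30, 31].

A language has *bounded width* if local consistency solves its instances. We use the following algebraic facts.

**Proposition 1.** *Let $\Gamma$ be a finite language over $D$ that contains all singleton unary relations.*

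1. *If $\Gamma$ has a WNU polymorphism, then $\mathrm{CSP}(\Gamma)$ is polynomial [4, 35]. Otherwise, there are $B\subseteq D$ and a surjection $h:B\to\{0,1\}$ under which the preimage of every Boolean relation is pp-definable from $\Gamma$ [5, 24].*
2. *If $\Gamma$ has a WNU polymorphism but does not have bounded width, there are $B\subseteq D$, a nontrivial finite abelian group $\Lambda$, and a surjection $h:B\to\Lambda$ under which the preimage of every linear equation over $\Lambda$ with coefficients $\pm1$ is pp-definable from $\Gamma$ [2, 33].*
3. *Suppose $D=\{0,1\}$ and $\Gamma$ is not Horn, dual Horn or bijunctive. Then case 2 applies if $\Gamma$ is affine, and otherwise $\Gamma$ has no WNU polymorphism [27, 30].*

### 2.2 Treewidth and Annotated Minors

The *torso* of $Y\subseteq V(G)$ is obtained from $G[Y]$ by making $N(C)$ a clique for every component $C$ of $G-Y$. The *torso treewidth* of $(G,X)$ is the least treewidth of the torso of a set $Y\supseteq X$. We write $\mathrm{bidim}(G,X)$ for the bidimensionality.

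**Proposition 2.**

1. *There is a function $\lambda$ such that every graph of treewidth at least $\lambda(n)$ has an $n\times n$ grid minor [29].*
2. *A minor-closed class of annotated graphs has bounded torso treewidth if and only if it omits some $\mathbb G^1_n$ [25, 28].*

Drawing a graph on a sufficiently fine grid shows that every planar annotated graph is a minor of some $\mathbb G^2_n$. It is a minor of some $\mathbb G^1_n$ if it can be drawn in a disc with its red vertices on the boundary, and of some $\mathbb G^0_n$ if it has no red vertices.

### 2.3 Near-Embeddings

A *$k$-near-embedding* of a graph consists of a set of at most $k$ *apices* and a presentation of the remaining graph as $G_0\cup G_1\cup\dots\cup G_c$, with $c\le k$, such that:

- $G_0$ is embedded in a surface of Euler genus at most $k$;
- the *vortices* $G_1,\dots,G_c$ are pairwise disjoint;
- $G_i$ meets $G_0$ in vertices $y_{i,1},\dots,y_{i,m_i}$, which lie in this order on the boundary of a disc whose interior avoids $G_0$ and the other discs;
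- $G_i$ has a path decomposition $(Z_{i,1},\dots,Z_{i,m_i})$ of width at most $k$ with $y_{i,j}\in Z_{i,j}$.

Let $(T,\beta)$ be a tree decomposition of $(G,X)$. The *annotated torso* at $t$ is $G[\beta(t)]$ with each adhesion set $\beta(t)\cap\beta(d)$, for $td\in E(T)$, made a clique. The vertices of $X\cap\beta(t)$ are red. In addition, all of $\beta(t)\cap\beta(d)$ is red if a bag on $d$'s side of the edge $td$ contains a vertex of $X\setminus\beta(t)$.

**Proposition 3** ([28], the rainbow grid theorem for one color; see also [19])**.** *For every $b$ there are $k$ and a polynomial-time algorithm that, given $(G,X)$, either correctly reports $\mathrm{bidim}(G,X)>b$ or computes a tree decomposition $(T,\beta)$ of adhesion at most $k$ in which every node $t$ has one of two types:*

*(i) $t$ is a leaf with neighbor $d$, and $X\cap\beta(t)\subseteq\beta(d)$;*

*(ii) the annotated torso at $t$ comes with a $k$-near-embedding in which every red vertex is an apex or lies in a vortex.*

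Embedded graphs may have loops and parallel edges. By adding edges, and without increasing the Euler genus, we can make any embedded graph connected and cellularly embedded, with every face bounded by a walk of length at most three. We then call it *triangulated*.

## 3 Backdoor-Bidimensionality

The *backdoor-bidimensionality* of an instance with primal graph $G$ is the least value of $\mathrm{bidim}(G,X)$ over its strong backdoors $X$. An all-red minor of $(G,X)$ is a minor of the torso of $X$, as one sees by intersecting its branch sets with $X$. Hence backdoor-bidimensionality is at most backdoor-treewidth plus one.

It can be much smaller. Take an $n\times n$ grid of implications and add the clause $x\vee y$ for consecutive variables $x,y$ of the first row. This row is a Horn backdoor. Its all-red minors are outerplanar, so its bidimensionality is at most 2. On the other hand, every Horn backdoor contains at least $\lfloor n/2\rfloor$ variables of the row and therefore gives a $\mathbb G^1_{\lfloor n/2\rfloor}$ minor. By Proposition 2, the backdoor-treewidth is unbounded.

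The standard greedy algorithm for Hitting Set is enough to find a good backdoor.

**Lemma 1.** *Fix a base class $\mathcal T$ and an integer $r\geq1$. Given an instance of arity at most $r$ with primal graph $G$, and with some strong backdoor into $\mathcal T$, one can compute in polynomial time a strong backdoor $X'$ into $\mathcal T$ such that*
$$\mathrm{bidim}(G,X')\le r\cdot\lambda(\mathrm{bidim}(G,X)+1)$$
*for every strong backdoor $X$ into $\mathcal T$.*

*Proof.* Start with $X'=\emptyset$. While some instantiation of $X'$ leaves a constraint outside $\mathcal T$, add the remaining variables of that constraint to $X'$ and call them a *group*. The groups are disjoint cliques of size at most $r$. Every group meets $X$. Otherwise, all variables of $X$ in that constraint were already in $X'$, and the instantiated constraint would lie in $\mathcal T$ by closure under instantiation.

Let $b=\mathrm{bidim}(G,X)$ and $b'=\mathrm{bidim}(G,X')$, and take a model of $\mathbb G^2_{b'}$ in $(G,X')$. Split its branch sets into connected sets containing exactly one vertex of $X'$ each, and add each unused vertex of $X'$ as a singleton. Contracting these sets and deleting all other vertices gives a graph $L$ on $X'$ with a $b'\times b'$ grid minor.

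Now contract each group in $L$. The resulting graph $L'$ is an all-red minor of $(G,X)$, so $\mathrm{tw}(L')<\lambda(b+1)$. Expanding the groups in a tree decomposition of $L'$ gives $b'\le\mathrm{tw}(L)+1\le r\lambda(b+1)$. ∎

## 4 The Curve Lemma

This section contains the central argument. We first isolate the properties of Horn and submodular constraints that we need, and then derive their topological consequences.

### 4.1 Canonical Extensions

**Lemma 2.** *Let $\mathbf J$ be an instance on a variable set $F$ whose constraints are all Horn, or all finite-valued and submodular. Let $P\subseteq F$. There is a polynomial-time computable map $M:\{0,1\}^P\to\{0,1\}^F$ with the following properties.*

- **(M1)** *$M(s)$ extends $s$, and no extension of $s$ has smaller cost.*
- **(M2)** *If $s\le s'$, then $M(s)\le M(s')$.*
- **(M3)** *If $U\subseteq F$, and $M(s)$ and $M(s')$ agree on $U\cap P$ and on $N(U)$, then they agree on $U$.*

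*Here $N(U)$ is taken in the primal graph of $\mathbf J$.*

*Proof.* In the submodular case, let $\varphi$ be the cost function of $\mathbf J$. In the Horn case, write each constraint as Horn clauses on its scope. Retain only the clauses with a positive literal outside $P$, and let $\varphi$ be their $0/\infty$ cost function.

In both cases every $s$ has an extension with finite $\varphi$, and the extensions minimizing $\varphi$ are closed under $\wedge$. Let $M(s)$ be the least of them. It can be computed by submodular minimization or by unit propagation.

Property (M1) is immediate in the submodular case. In the Horn case, suppose that an extension $\beta$ of $s$ satisfies $\mathbf J$. Then $M(s)\le\beta$. A discarded clause is satisfied in $\beta$ by a negative literal or by a literal on $P$, and that literal is also true in $M(s)$.

For (M2), put $\alpha=M(s)$ and $\alpha'=M(s')$. Then $\alpha\wedge\alpha'$ extends $s$, and it minimizes $\varphi$ among such extensions. This is clear for Horn clauses. In the submodular case it follows from $\varphi(\alpha\vee\alpha')\ge\varphi(\alpha')$, which holds because $\alpha\vee\alpha'$ extends $s'$. Thus $\alpha\le\alpha\wedge\alpha'\le\alpha'$.

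For (M3), again put $\alpha=M(s)$ and $\alpha'=M(s')$. Obtain $\beta$ from $\alpha$, and $\beta'$ from $\alpha'$, by exchanging the values on $U$. Then $\beta$ extends $s$ and $\beta'$ extends $s'$. The scope of each term of $\varphi$ is contained in $U\cup N(U)$ or disjoint from $U$, so
$$\varphi(\beta)+\varphi(\beta')=\varphi(\alpha)+\varphi(\alpha').$$
Hence $\beta$ and $\beta'$ are minimizers as well. It follows that $\alpha\le\beta$ and $\alpha'\le\beta'$, so $\alpha=\alpha'$ on $U$. ∎

### 4.2 Curves

Let $H$ be a triangulated graph of Euler genus at most $g$. Let $V(H)$ be partitioned into $O$ and $F$, where $H[O]$ is nonempty and connected. Let $P\subseteq F$ be a set of *sources*, each with a neighbor in $O$. In this subsection, neighborhoods $N(\cdot)$ are taken in $H[F]$.

Let $M$ be a polynomial-time computable map that extends each $s\in\{0,1\}^P$ to $F$ and satisfies (M2), (M3) and

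- **(M4)** $M(\mathbf 0)=\mathbf 0$ and $M(\mathbf 1)=\mathbf 1$.

We call the assignments $M(s)$ *canonical*.

Fix a canonical $\alpha$. An edge of $H[F]$ is *bichromatic* if its ends have different values. The *regions* of $\alpha$ are the components that remain after deleting these edges from $H[F]$.

A face is *inner* if all its vertices lie in $F$. The boundary walk of an inner face traverses bichromatic edges either not at all or exactly twice. In the second case we *link* these two edges. A *curve* is a connected class of bichromatic edges under linking. It is *closed* if all faces incident with its edges are inner, in which case it is a cycle of the dual graph. Otherwise it is *open*. The *trace* of a curve is the restriction of $\alpha$ to the ends of its edges.

Linked edges lie on a face with at most three vertices, so their true ends are equal or adjacent, and so are their false ends. Thus the true ends of a curve lie in one region, and its false ends lie in another.

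**Lemma 3 (Curve Lemma).**

1. *Every canonical assignment has at most $g$ closed curves.*
2. *In time $|H|^{O(g+1)}$ one can compute a list of partial assignments that contains the trace of every curve of every canonical assignment.*

*Proof.* Let $\alpha=M(s)$.

**Claim 1.** *Every region of $\alpha$ contains a source.*

Suppose that a true region $U$ has no source. Then $\alpha$ agrees with $M(\mathbf 0)=\mathbf 0$ on $N(U)$ and on $U\cap P=\emptyset$. By (M3) it is false on $U$, a contradiction. For a false region, compare with $M(\mathbf 1)$. This proves the claim.

For part 1, regard edge sets as vectors over $\mathrm{GF}(2)$. The cycle space of the dual graph has dimension $|E(H)|-\#\mathrm{faces}+1$. It contains the cut space of $H$, which has dimension $|V(H)|-1$. By Euler's formula, the difference is at most $g$.

Curves are edge-disjoint. So if there are more than $g$ closed curves, some nonempty union of them is the set of edges leaving a vertex set $U$. None of these edges has an end in $O$, and $H[O]$ is connected. After complementing $U$ if necessary, we have $\emptyset\ne U\subseteq F$. All edges leaving $U$ are bichromatic, so $U$ is a union of regions and contains a source by Claim 1. This source has a neighbor in $O$, which gives an edge leaving $U$ with an end in $O$. This is a contradiction.

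For part 2, write $s_A$ for the assignment to $P$ that is true exactly on $P\cap A$.

**Claim 2.** *Let $\gamma$ be a curve of $\alpha$, and let $K$ be the component of $H[F]$ containing it. There is a partition of $K$ into two connected sets $A$ and $B$ such that $\gamma$ is a curve of $M(s_A)$ with the same trace.*

Let $T$ be the region containing the true ends of $\gamma$. Let $B$ be the component of $K-T$ containing its false ends, and put $A=K\setminus B$. The set $A$ is connected, because every component of $K-T$ has a neighbor in $T$.

We first show that $M(s_T)$ is true exactly on $T$. Since $s_T\le s$, property (M2) shows that $M(s_T)$ is false on $N(T)$. So it agrees with $\alpha$ on $N(T)$ and on $T\cap P$, and by (M3) it is true on $T$. Now let $U=F\setminus(T\cup N(T))$. Then $N(U)\subseteq N(T)$, so $M(s_T)$ agrees with $M(\mathbf 0)$ on $N(U)$ and on $U\cap P$. By (M3) it is false on $U$.

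Since $s_A\ge s_T$, the assignment $M(s_A)$ is also true on $T$. It therefore agrees with $M(s_T)$ on $N(B)\subseteq T$, and both are false on $B\cap P$. By (M3), $M(s_A)$ is false on $B$.

Thus $M(s_A)$ and $\alpha$ agree on all ends of $\gamma$. An inner face has at most two bichromatic edges, so the edges of $\gamma$ have the same links under both assignments. This proves the claim.

Contract a spanning tree of $H[O]$ to a single vertex $o$. The rotation at $o$ gives a cyclic order on the edges between $O$ and $K$. This order does not depend on $\alpha$.

**Claim 3.** *If $K$ is partitioned into connected sets $A$ and $B$, then the edges ending in $A$ form at most $g+1$ intervals of this cyclic order.*

Delete all edges at $o$ that do not end in $K$. Suppose that there are $m\ge2$ angles at $o$ bounded by one edge to $A$ and one edge to $B$. Put a new vertex in each such angle and join it to $o$. Join it also to the far ends of the two edges, by arcs running closely along them. This creates no crossings. Contracting $A$ and $B$ yields an embedding of $K_{3,m}$. Euler's formula for simple bipartite graphs gives $3m\le2(m+3)-4+2g$, so $m\le2g+2$. This proves the claim.

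To compute the list, go through all components $K$ of $H[F]$ and all unions of at most $g+1$ intervals in the cyclic order for $K$. For each, let $s'$ be true exactly on the sources that are ends of the selected edges, and output the traces of all curves of $M(s')$. Every source is an end of an edge from $O$. By Claim 3, we therefore encounter every $s_A$ that arises in Claim 2. ∎

## 5 The Algorithm for Bounded Backdoor-Bidimensionality

### 5.1 Dynamic Programming with Large Bags

Let $\mathcal S$ be a set of partial assignments, called *strokes*, and let $\ell\geq1$. A partial assignment is *basic* if it is a union of at most $\ell$ pairwise consistent strokes.

**Lemma 4.** *Let $G$ be a graph on the variables of $\mathbf I$ that contains the primal graph. Suppose there are an optimal assignment $\alpha$ and a tree decomposition of $G$ such that the restriction of $\alpha$ to each bag is basic. Then $\mathrm{opt}(\mathbf I)$ can be computed from $\mathbf I,G,\mathcal S,\ell$ in time $(|\mathcal S|+1)^{O(\ell)}(|\mathbf I|+|G|)^{O(1)}$.*

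*Proof.* A *state* is a pair $(K,\sigma)$, where $K$ is a component of $G-\mathrm{dom}(\tau)$ for some basic $\tau$, and $\sigma=\tau|_{N(K)}$. In order of increasing $|K|$, compute
$$c(K,\sigma)=\min_\tau\Big(\mathrm{cost}_K(\tau)+\sum_{K'}c\big(K',\tau|_{N(K')}\big)\Big).$$
Here $\tau$ ranges over the basic assignments that extend $\sigma$ and whose domain meets $K$, and an empty minimum is $\infty$. The term $\mathrm{cost}_K(\tau)$ sums the constraints whose scope meets $K$ and is contained in $\mathrm{dom}(\tau)$. The sets $K'$ are the components of $G[K]-\mathrm{dom}(\tau)$. They are also components of $G-\mathrm{dom}(\tau)$, because $N(K)\subseteq\mathrm{dom}(\tau)$.

Scopes are cliques. Hence each constraint meeting $K$ is either counted in $\mathrm{cost}_K(\tau)$ or meets exactly one $K'$. By induction, a finite value $c(K,\sigma)$ is the cost, on the constraints meeting $K$, of an actual extension of $\sigma$.

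Conversely, let $K$ be a component of $G-B$, where $B$ is a bag or is empty. We show by induction that $c(K,\alpha|_{N(K)})$ is at most the cost of $\alpha$ on the constraints meeting $K$. The bags meeting $K$ form a subtree. Let $B'$ be its bag closest to $B$, or any of its bags if $B$ is empty. Each vertex of $N(K)$ lies in $B$ and in a bag meeting $K$, hence in $B'$. So $\tau=\alpha|_{B'}$ is admissible in the recurrence, and the induction hypothesis applies to the resulting sets $K'$.

Thus $\mathrm{opt}(\mathbf I)$ is the sum of $c(K,\emptyset)$ over the components $K$ of $G$, plus the nullary constraints. ∎

### 5.2 Solving Near-Embedded Instances

The next lemma is known [8, 10]. We include its proof because it is usually stated for breadth-first trees. A *root path* in a rooted tree is the path from some vertex to the root.

**Lemma 5.** *Let $R$ be a rooted spanning tree of a graph of Euler genus at most $g$. The graph has a tree decomposition in which each bag is the union of at most $2g+3$ root paths of $R$.*

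*Proof.* Triangulate the graph. The duals of the edges outside $R$ form a connected spanning subgraph of the dual graph. Choose a spanning tree $R^\circ$ in it. By Euler's formula, the set $L$ of edges used by neither tree has size at most $g$. Take $R^\circ$ as the decomposition tree. The bag of a face consists of the root paths of its vertices and of all ends of edges in $L$. Every edge is then covered.

Consider a vertex $v$. If it is the root or lies on the root path of an end of $L$, it is in all bags. Otherwise, its bags are those of the faces incident with the subtree $R_v$ below and including $v$. A closed walk around a thin neighborhood of $R_v$ visits exactly these faces. It crosses the edge from $v$ to its parent once. Every other edge that it crosses is outside $R$ and outside $L$, and so is dual to an edge of $R^\circ$. Hence these faces are connected in $R^\circ$. ∎

**Lemma 6.** *Let $\mathbf I$ be a Boolean instance whose primal graph is contained in a graph $G$ with a given $k$-near-embedding without apices, where $k\ge1$. Suppose that all constraints whose scope avoids the vortices belong to one base class. Then $\mathrm{opt}(\mathbf I)$ can be computed in time $(|\mathbf I|+|G|)^{O(k^3)}$.*

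*Proof.* We regard every vertex of $G$ as a variable. Let $F_0$ be the set of vertices outside the vortices, and let $\mathbf J$ consist of the constraints with scope in $F_0$. Let $Y$ be the set of all $y_{i,j}$, and let $P$ be the set of vertices in $F_0$ with a neighbor in $Y$.

**Phase I: Passing to canonical assignments.** If $\mathbf J$ has no assignment of finite cost, return $\infty$. If $\mathbf J$ is dual Horn, negate all variables of $F_0$. If $\mathbf J$ is bijunctive, find a solution and negate the variables that are true in it; every clause then has a negative literal. We may thus assume that $\mathbf J$ is Horn, or finite-valued and submodular. Let $M$ be the map of Lemma 2.

A constraint outside $\mathbf J$ has a variable in a vortex. Its scope is a clique, so its variables in $F_0$ belong to $P$. By (M1), some optimal assignment $\alpha$ is therefore equal to $M(s)$ on $F_0$ for some $s$.

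If $M(\mathbf 0)$ and $M(\mathbf 1)$ agree on a variable, then by (M2) all $M(s)$ agree on it. Instantiate all such variables accordingly and delete them from $G$. None of them is in $P$. Let $F$ be what remains of $F_0$. Restricted to $F$, the map $M$ satisfies (M2)–(M4).

**Phase II: Computing the strokes.** In the disc of each vortex $G_i$, draw the path $y_{i,1}\cdots y_{i,m_i}$ and a new vertex adjacent to all vertices of this path. Identify the new vertices into one vertex $w$, using at most one handle per identification. If there are no vortices, simply add $w$. Triangulating the result gives a supergraph $H$ of $G_0$ of Euler genus at most $g=3k$.

Put $O=Y\cup\{w\}$. Property (M3) survives when neighborhoods grow, so the setting of Section 4.2 applies. Fix a spanning tree $R$ of $H$, rooted at $w$, in which all vertices of $Y$ are children of $w$. The strokes are:

- all assignments to a single variable;
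- all constant assignments to a path in $F$ that is a subpath of a root path of $R$;
- all members of the list from Lemma 3.

There are $|G|^{O(k)}$ strokes, and they are computed without knowing $\alpha$.

**Phase III: A decomposition for $\alpha$.** This phase is used only in the analysis. We build a graph $H^*$ from $H$ and the curves of $\alpha|_F$ as follows.

Subdivide every bichromatic edge. Join the subdivision vertices of linked edges across their common inner face. An open curve has an edge on a face that is not inner. That face is a triangle with one vertex in $O$ and exactly one edge in $H[F]$. For each open curve, choose one such face and join the subdivision vertex of that edge to its $O$-vertex. None of this creates crossings.

Now contract the subdivision vertices of each curve $\gamma$ to one vertex $z_\gamma$. For each closed curve, add the edge $z_\gamma w$ through a new handle. By Lemma 3, the resulting graph $H^*$ has Euler genus at most $3g$.

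Define a spanning tree $R^*$ of $H^*$, rooted at $w$, by specifying parents:

- The parent of $y\in Y$ is $w$.
- The parent of $z_\gamma$ is the vertex of $O$ to which it was just joined.
- A vertex $v\in F$ keeps its parent from $R$, unless the edge to that parent is bichromatic. In that case its parent is $z_\gamma$, where $\gamma$ is the curve containing the edge.

Every root path of $R^*$ consists of a possibly empty monochromatic subpath of a root path of $R$ inside $F$, at most one vertex $z_\gamma$, at most one vertex of $Y$, and $w$. By Lemma 5, $H^*$ has a tree decomposition whose bags are unions of at most $6g+3$ such paths.

We turn this into a decomposition of $G$ by replacing every vertex $x$ of $H^*$ with a set $Q(x)$ of variables. Put $Q(v)=\{v\}$ for $v\in F$, $Q(y_{i,j})=Z_{i,j}$ and $Q(w)=\emptyset$. Let $Q(z_\gamma)$ be the set of ends of the edges of $\gamma$.

For a variable $u$, the set $W_u=\{x:u\in Q(x)\}$ is nonempty and connected in $H^*$. If $u\in F$, it consists of $u$ and some neighbors $z_\gamma$ of $u$. If $u$ lies in $G_i$, it is a subpath of $y_{i,1}\cdots y_{i,m_i}$.

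Let $uu'$ be an edge of $G$. If it belongs to a vortex or is bichromatic, then $W_u$ and $W_{u'}$ intersect. Otherwise it is an edge of $H^*$ between $W_u$ and $W_{u'}$. The replacement therefore gives a tree decomposition of $G$.

On the image of one root path, $\alpha$ is the union of at most one constant stroke, at most one trace, and at most $k+1$ single-variable strokes. So Lemma 4 applies with $\ell=(6g+3)(k+3)=O(k^2)$. ∎

### 5.3 Solving the Problem on the Whole Decomposition

**Proof of Theorem 2 and Corollary 2.** Let $\mathcal T$ be the base class containing the language, and let $p$ bound the arity of the language. Suppose that a strong backdoor of bidimensionality at most $b$ exists. Since scopes are cliques, each scope has fewer than $(b+1)^2$ variables in this backdoor, and it has at most $p$ others. So we reject if the arity exceeds $r=p+(b+1)^2$.

Compute $X'$ by Lemma 1, and apply Proposition 3 to $(G,X')$ with the bound $r\lambda(b+1)$. If it reports larger bidimensionality, reject. Otherwise we obtain $(T,\beta)$.

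If no node has type (ii), then $T$ has two nodes and $X'$ lies in their adhesion set. We can then try all instantiations of $X'$. So assume that $T$ is rooted at a node of type (ii).

Assign each constraint to a node whose bag contains its scope. Let $\sigma(t)$ be the adhesion set of $t$ with its parent, taken to be empty at the root. For an assignment $\tau$ to $\sigma(t)$, let $\varphi_t(\tau)$ be the minimum cost, over extensions of $\tau$, of the constraints assigned to the subtree at $t$. We compute these tables from the leaves upwards. The table at the root is $\mathrm{opt}(\mathbf I)$.

If $t$ has type (i), then $X'\cap\beta(t)\subseteq\sigma(t)$. Instantiating $\tau$ therefore leaves an instance over $\mathcal T$, which we solve directly.

Otherwise, form an instance from the constraints assigned to $t$ and the tables $\varphi_d$ of its children $d$. Its primal graph is contained in the torso at $t$. Instantiate $\tau$, and try all assignments to the remaining apices. Keep the instantiated vertices that are not apices in the graph, as variables without constraints.

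We check the hypothesis of Lemma 6. A resulting constraint whose scope avoids the vortices has no red variable left. There are three cases.

- It comes from an original constraint. Then all its variables in $X'$ have been instantiated, so it lies in $\mathcal T$.
- It comes from $\varphi_d$, and the subtree at $d$ contains a vertex of $X'\setminus\beta(t)$. Then all of $\sigma(d)$ is red. So the constraint is nullary and lies in $\mathcal T$.
- It comes from $\varphi_d$, and all vertices of $X'$ in the subtree at $d$ lie in $\sigma(d)$. Then they have all been instantiated. The constraint arises from members of $\mathcal T$ by summation and minimization, and so lies in $\mathcal T$.

Thus $\varphi_t(\tau)$ is the minimum of at most $2^k$ values computed by Lemma 6. The total time is polynomial for fixed $b$ and $p$. ∎

**Proof of Corollary 1.** We represent the input constraints as clauses instead of tables. The arity bound was otherwise needed only for the size of the groups in Lemma 1. For Horn formulas, take as a group any two variables outside $X'$ that occur positively in one clause. Use two negative occurrences for dual Horn formulas, and any three variables of a clause outside $X'$ for 2CNF formulas. Such a group is a clique and meets every strong backdoor. When no group is left, $X'$ is a strong backdoor. The rest of the proof is unchanged. ∎

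## 6 Hardness and the Classification

Suppose that the incidence graph of an instance of arity at most three is drawn in a disc without crossings. Then its primal graph can be drawn there too, with the variables in the same positions: replace each constraint vertex by a clique drawn closely along its edges.

**Lemma 7.** *Let $\Gamma$ be closed, with $|D|\ge2$, and let $\mathcal C$ be minor-closed. Then $\mathrm{CSP}(\Gamma,\mathcal C)$ is NP-hard in each of the following cases:*

1. *$\mathcal C$ contains all $\mathbb G^2_n$;*
2. *$\mathcal C$ contains all $\mathbb G^0_n$, and $\Gamma$ has no WNU polymorphism;*
3. *$\mathcal C$ contains all $\mathbb G^1_n$, and $\Gamma$ has a WNU polymorphism but does not have bounded width.*

*Proof.* In the first two cases we reduce from planar 3-SAT [22]. In case 1, identify two elements of $D$ with the truth values and make all variables red. They form a strong backdoor, because $\Gamma$ contains both nullary relations. In case 2, replace each clause by its preimage under the map of Proposition 1(1), and take $X=\emptyset$.

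For case 3, take $h:B\to\Lambda$ from Proposition 1(2) and fix a nonzero $m\in\Lambda$. We describe constraints by conditions on $h$-values. Every linear equation below has at most three variables, so its preimage is in $\Gamma$.

We reduce from positive 1-in-3-SAT [30]. For each variable $x$, add a red variable $\hat x$ with the constraints $\hat x\in\{0,m\}$ and $\hat x=x$. For each clause $C=\{x,y,z\}$, add the equation $x+y+z=m$. Add also two red variables $x_C,y_C$, the equations $x_C=x$ and $y_C=y$, and the constraint that $x_C,y_C$ are not both $m$.

Three values in $\{0,m\}$ can sum to $m$ only if exactly one or all three equal $m$. The latter is excluded, so the reduction is correct.

Draw the incidence graph in a disc with the red variables on the boundary, and with $x_C,y_C$ consecutive. Draw the constraints on red variables alone close to the boundary, where nothing crosses them. Any other edge can be lengthened by a chain of fresh variables joined by equalities. We may thus assume that each crossing is surrounded by fresh variables $a,b,a',b'$, in this cyclic order, and is a crossing of the equalities $a=a'$ and $b=b'$. Replace these two equalities by a new variable $s$ at the crossing and the equations
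$$s=a+b,\qquad s=b+a',\qquad s=b'+a.$$
They are drawn in three of the four quadrants around $s$. They can be satisfied exactly when $a=a'$ and $b=b'$.

The primal graph can now be drawn in a disc with all red vertices on the boundary, so the annotated graph is in $\mathcal C$. Every constraint either lies in $\Gamma$ or has only red variables. As $\Gamma$ is closed, the red variables form a strong backdoor. ∎

**Proof of Theorems 1 and 3.** All hardness statements follow from Lemma 7 and Proposition 1(3). For the algorithms there are three cases.

If $\mathcal C$ omits some $\mathbb G^0_n$, its members have bounded treewidth, and the problem is polynomial [14].

If $\mathcal C$ omits some $\mathbb G^1_n$, then by Proposition 2 some $Y\supseteq X$ has a torso of bounded treewidth. Since $\Gamma$ is closed under instantiation, $Y$ is also a strong backdoor. So the backdoor-treewidth is bounded, and for tractable $\Gamma$ the problem is polynomial by [16, Theorem 1].

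If $\mathcal C$ omits some $\mathbb G^2_n$, then $X$ has bidimensionality less than $n$. For Horn, dual Horn and bijunctive $\Gamma$, Theorem 2 applies. ∎

**Remark.** Theorem 2 does not extend to all languages of bounded width, unless P = NP. Let $\Gamma$ consist of the relations of arity at most three on $D=\{0,1\}^2$ that are preserved by coordinatewise $\wedge$. This language is closed and has bounded width. Encode 3-SAT in the first coordinates. Each variable gives two consecutive red variables that are constrained to be complementary. Each clause becomes a negative clause on the complements of its literals. Draw the instance as in Lemma 7, and replace each crossing by one variable that stores the two crossing bits in its two coordinates. This shows that $\Gamma$ has threshold 1.

**Proof of Theorem 4.** If $\Gamma$ has no WNU polymorphism, the reduction in Lemma 7(2) produces planar incidence graphs. Conversely, bounded incidence treewidth and bounded arity imply bounded primal treewidth. So assume that $\Gamma$ has a WNU polymorphism.

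For hardness, reduce from 3-SAT. Give each clause three private red variables, and one constraint on these and the three variables of the clause. The constraint says that the red variables copy the others and satisfy the clause. Instantiating the red variables leaves a singleton or an empty ternary relation, which is in $\Gamma$. The red variables have degree one and can be placed on the boundary of a disc, with uncrossed edges. Lengthen the other edges by equalities, and replace each crossing by the constraint $x_1=x_3\wedge x_2=x_4$.

For the algorithm, let $G$ be the incidence graph. Let $Y\supseteq X$ have a torso with a tree decomposition of width $k$. Let $X'$ consist of the variables in $Y$ and the scopes of the constraints in $Y$. In every bag, replace each constraint by its scope. We check that this gives a tree decomposition of the primal torso of $X'$.

For a variable $v\in X'$, the members of $Y$ equal or adjacent to $v$ are connected in the torso of $Y$. So the new bags containing $v$ form a subtree. For a component $C$ of $G-Y$, some old bag contains $N(C)$, and the corresponding new bag contains $X'\cap(C\cup N(C))$. Finally, two variables adjacent in the primal torso of $X'$ lie either in the scope of one constraint of $Y$ or in one set $C\cup N(C)$.

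Hence the backdoor-treewidth is less than $r(k+1)$, and [16, Theorem 1] applies. ∎

## 7 Concluding Remarks

We have classified the combinations of a closed Boolean language with a minor-closed restriction on the instance and its backdoor. Backdoor-treewidth is the exact limit for properly affine languages. For the other three of Schaefer's classes, tractability extends to every backdoor of bounded bidimensionality, and no further.

Two questions remain open. First, the exponent in Theorem 2 depends on $b$, and we do not know whether the problem is fixed-parameter tractable. Second, for primal graphs and larger domains, Theorem 3 leaves the languages of bounded width unclassified. Both thresholds 1 and 2 occur among them, so bounded width alone does not decide the answer.

## References

[1] S. Arnborg, D. G. Corneil, and A. Proskurowski. Complexity of finding embeddings in a k-tree. *SIAM J. Algebraic Discrete Methods* 8, 1987.

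[2] L. Barto and M. Kozik. Constraint satisfaction problems solvable by local consistency methods. *J. ACM* 61, 2014.

[3] M. Bentert, D. Cavallaro, and S. Wiederrecht. A dichotomy for terminal cyclability. arXiv:2611.06234, 2026.

[4] A. A. Bulatov. A dichotomy theorem for nonuniform CSPs. *FOCS*, 2017.

[5] A. A. Bulatov, P. Jeavons, and A. Krokhin. Classifying the complexity of constraints using finite algebras. *SIAM J. Comput.* 34, 2005.

[6] A. L. Delcher and S. R. Kosaraju. An NC algorithm for evaluating monotone planar circuits. *SIAM J. Comput.* 24, 1995.

[7] J. Dreier, S. Ordyniak, and S. Szeider. CSP beyond tractable constraint languages. *Constraints* 28, 2023.

[8] V. Dujmović, P. Morin, and D. R. Wood. Layered separators in minor-closed graph classes with applications. *J. Combin. Theory Ser. B* 127, 2017.

[9] Z. Dvořák and M. Kupec. On planar Boolean CSP. *ICALP*, 2015.

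[10] D. Eppstein. Diameter and treewidth in minor-closed graph families. *Algorithmica* 27, 2000.

[11] R. E. Erickson, C. L. Monma, and A. F. Veinott. Send-and-split method for minimum-concave-cost network flows. *Math. Oper. Res.* 12, 1987.

[12] S. Fiorini, G. Joret, S. Weltge, and Y. Yuditsky. Integer programs with bounded subdeterminants and two nonzeros per row. *J. ACM* 72, 2025.

[13] S. Fiorini, S. Kober, and C. McFarland. Odd faces as a parameter for maximum independent set in embedded graphs. arXiv:2611.21256, 2026.

[14] E. C. Freuder. A sufficient condition for backtrack-bounded search. *J. ACM* 32, 1985.

[15] P. Fulla and S. Živný. On planar valued CSPs. *MFCS*, 2016.

[16] R. Ganian, M. S. Ramanujan, and S. Szeider. Combining treewidth and backdoors for CSP. *STACS*, 2017. arXiv:1610.03298.

[17] R. Ganian, M. S. Ramanujan, and S. Szeider. Backdoor treewidth for SAT. *SAT*, 2017.

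[18] S. Gaspers and S. Szeider. Strong backdoors to bounded treewidth SAT. *FOCS*, 2013.

[19] M. Gorsky, E. Protopapas, and S. Wiederrecht. Quickly excluding an annotated planar graph. arXiv:2602.06516, 2026.

[20] M. Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. *J. ACM* 54, 2007.

[21] A. Kazda, V. Kolmogorov, and M. Rolínek. Even delta-matroids and the complexity of planar Boolean CSPs. *ACM Trans. Algorithms* 15, 2019.

[22] D. Lichtenstein. Planar formulae and their uses. *SIAM J. Comput.* 11, 1982.

[23] N. Mählmann, S. Siebertz, and A. Vigny. Recursive backdoors for SAT. *MFCS*, 2021.

[24] M. Maróti and R. McKenzie. Existence theorems for weakly symmetric operations. *Algebra Universalis* 59, 2008.

[25] D. Marx, P. Seymour, and P. Wollan. Rooted grid minors. *J. Combin. Theory Ser. B* 122, 2017.

[26] W. F. McColl. Planar crossovers. *IEEE Trans. Comput.* 30, 1981.

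[27] E. L. Post. *The Two-Valued Iterative Systems of Mathematical Logic*. Princeton University Press, 1941.

[28] E. Protopapas, D. M. Thilikos, and S. Wiederrecht. Colorful minors. arXiv:2507.10467, 2025.

[29] N. Robertson and P. D. Seymour. Graph minors V: Excluding a planar graph. *J. Combin. Theory Ser. B* 41, 1986.

[30] T. J. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.

[31] A. Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. *J. Combin. Theory Ser. B* 80, 2000.

[32] D. M. Thilikos and S. Wiederrecht. The graph minor structure theorem through bidimensionality. arXiv:2306.01724, 2023.

[33] M. Valeriote. A subalgebra intersection property for congruence distributive varieties. *Canad. J. Math.* 61, 2009.

[34] R. Williams, C. Gomes, and B. Selman. Backdoors to typical case complexity. *IJCAI*, 2003.

[35] D. Zhuk. A proof of the CSP dichotomy conjecture. *J. ACM* 67, 2020.
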